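# The Poisson equation with Lévy white noise: endpoint regularity, sharp solvability with absorption, and triviality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study −Δu + g(u) = ξ with zero boundary values, for an arbitrary Lévy white noise ξ on an arbitrary bounded domain in ℝ^d, d ≥ 3. For g = 0 we determine exactly when the solution is a function. We show that it then lies in the endpoint space L^{d/(d−2),∞}, and we find the exact asymptotics of its level sets. For odd nondecreasing g we give a necessary and sufficient condition for solvability. When this condition fails, d ≥ 4 and g is a superlinear power-like function, the solutions with mollified noise lose all their randomness in the limit.

## 1. Results

### Setting

Let D ⊂ ℝ^d, d ≥ 3, be bounded, open and connected. No regularity of ∂D is assumed. Put

$$\kappa=\frac d{d-2},\qquad R=1+\operatorname{diam}D .$$

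Let Γ be the fundamental solution of −Δ, and define c_d by |{Γ > t}| = c_d t^{−κ}. We write G for the Dirichlet Green function of D and for its integral operator. The function G is symmetric, 0 ≤ G(x,y) ≤ Γ(x−y), and Γ(x−·) − G(x,·) is harmonic in D. Functions on D are extended by zero.

Let b ∈ ℝ and σ ≥ 0, and let ν be any Lévy measure. Let W be a Gaussian white noise on D. Let N = Σ δ_{(y_i,z_i)} be an independent Poisson measure with intensity π = dy ν(dz), and put Ñ = N − π. The Lévy white noise is

$$\xi(f)=b\int_D f+\sigma W(f)+\tilde N\big(zf(y)1_{|z|\le1}\big)+\sum_{|z_i|>1}z_if(y_i).\tag{1.1}$$

Fix s ≥ 0 with s > d/2 − 2, and put ℋ = H^{−s}(ℝ^d). By Sobolev embedding, L^q(D) ⊂ ℋ for some q ∈ (1,κ). Hence y ↦ G(·,y) is bounded in ℋ, and

$$U=\int_D G(\cdot,y)\,\xi(dy)$$

is an ℋ-valued random variable. It satisfies U(φ) = ξ(Gφ), so −ΔU = ξ in D. This is the usual generalized solution of the Dirichlet problem.

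### Previous results

*The linear equation.* Løkka, Øksendal and Proske [16] treat centred pure jump noise with exponential moments on a regular domain. They construct U(x) as a Hida distribution and show that U(x) ∈ L²(P) if d ≤ 3. They ask whether U(x) ∈ L^p(P) for some p ≥ 1 when d ≥ 4 (their question Q1).

The best result I know on bounded domains is due to Jiménez [14, Theorem 3.2]. For smooth D and symmetric ν he obtains a random field solution, assuming when d ≥ 4 that σ = 0 and ∫_{|z|≤1}|z|^p dν < ∞ for some p < κ. He also obtains Sobolev regularity of every order below 2 − d/2. Dalang and Humeau [7] give a necessary condition for a random field solution with symmetric noise and convolution kernels. Berger and Mohamed [3] work on ℝ^d. These three papers allow more general operators; here we treat only the Laplacian.

*The semilinear equation.* Buckdahn and Pardoux [5] treat Gaussian noise for d ≤ 3. Berger [2] treats Lévy noise on ℝ^d, for nonlinearities with a small Lipschitz constant and operators of order greater than d/2. Bénilan and Brezis [1] solve the equation for measure data under condition (B) below. However, ξ is a measure only if σ = 0 and ∫_{|z|≤1}|z| dν < ∞.

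*Triviality.* Convergence to zero of unrenormalised solutions is known, for example, for the two-dimensional cubic heat and wave equations with Gaussian noise [12, 18].

### Statements

Two conditions govern the problem.

**(C)** One of the following holds:

- d = 3;
- d = 4, σ = 0 and ∫_{|z|≤1} z² log(1/|z|) ν(dz) < ∞;
- d ≥ 5, σ = 0 and ∫_{|z|≤1} |z|^κ ν(dz) < ∞.

**(B)** ∫_1^∞ g(t) t^{−1−κ} dt < ∞.

**Theorem 1 (linear equation).**

(a) *Assume (C). Then U(x) = ξ(G(x,·)) is defined for every x ∈ D, this field represents U, and U ∈ L^{κ,∞}(D) almost surely. For each open O ⊂ D with |D ∩ ∂O| = 0, almost surely*

$$\lim_{t\to\infty}t^\kappa\,\big|\{x\in O:\pm U(x)>t\}\big|=c_d\sum_{y_i\in O}(z_i)_\pm^\kappa<\infty .\tag{1.2}$$

*In particular, U is not in L^κ near any y_i.*

(b) *Assume (C) and ν ≠ 0. For x ∈ D and p > 0, we have E|U(x)|^p < ∞ if and only if p < κ and ∫_{|z|>1}|z|^p dν < ∞.*

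(c) *Assume (C) fails. Let x ∈ D, let f_n be bounded functions tending a.e. to G(x,·), and let t_n ∈ ℝ. Then |ξ(f_n) − t_n| → ∞ in probability. Almost surely, there is no ball in D on which U is a Radon measure.*

Now let g be continuous, odd and nondecreasing. A *solution* of

$$-\Delta u+g(u)=\xi\ \text{ in }D,\qquad u=0\ \text{ on }\partial D\tag{1.3}$$

is a function u with u, g(u) ∈ L¹(D) and u + Gg(u) = U. A *local solution* on an open set O ⊂ D is a function u with u, g(u) ∈ L¹_loc(O) that satisfies the differential equation in the sense of distributions on O.

Let ρ ≥ 0 be a smooth radial mollifier supported in the unit ball. For 0 < ε < 1 put ρ_ε^y = ε^{−d}ρ((·−y)/ε) and ξ_ε = ∫_D ρ_ε^y ξ(dy). Let u_ε solve (1.3) with ξ_ε in place of ξ. It exists and is unique by Lemma 7.

**Theorem 2 (sharp solvability).**

(a) *If (C) and (B) hold, then almost surely (1.3) has a unique solution u. It lies in L^{κ,∞}(D) and satisfies (1.2). Moreover u_ε → u in probability, in L¹(D) and in ℋ.*

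(b) *If (C) fails, then almost surely no nonempty open set carries a local solution. If (B) fails, then almost surely no open set containing a point y_i carries one.*

*Thus, for ν ≠ 0, problem (1.3) is almost surely solvable if and only if (C) and (B) hold.*

**Theorem 3 (triviality).** *Assume also that g ∈ C¹, that g′ is nondecreasing and unbounded on [0,∞), and that g′(2t) ≤ Kg′(t) for some K ≥ 1 and all t ≥ 0. Suppose that either (C) fails, or σ = 0 and (B) fails.*

*Let h_ε ∈ L^∞(D) be arbitrary deterministic counterterms, and let u_ε solve (1.3) with right side ξ_ε + h_ε. Then there are deterministic m_ε ∈ ℋ such that*

$$\|u_\varepsilon-m_\varepsilon\|_{\mathcal H}\to0\quad\text{in probability.}$$

*If b = 0, ν is symmetric and h_ε = 0, then u_ε → 0 in ℋ in probability.*

**Example.** Let ξ be symmetric α-stable, 0 < α < 2, and let g(u) = |u|^{p−1}u with p > 1. Then u_ε always converges in probability in ℋ. The limit is the unique solution of (1.3) if max(α,p) < d/(d−2). In every other case, including both critical lines, the limit is 0. For Gaussian noise and d ≥ 4, the limit is 0 for every p > 1.

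### What is new

Theorem 1 replaces the sufficient condition of [14] by a necessary and sufficient one, without symmetry or boundary regularity. At a single point x, the integral test and the moment statement follow from general facts on infinitely divisible laws [20, 21]. The main new results, to my knowledge, are the pathwise endpoint bound, the law (1.2), and Theorems 2 and 3.

For d ≥ 4 and g as in Theorem 3, Theorems 2(a) and 3 together cover every Lévy white noise. For d = 3, Theorem 3 does not cover σ > 0. It also does not cover counterterms of the form C_εu, which give nontrivial limits for the Gaussian cubic equation in d = 4, 5 [11].

## 2. Probabilistic tools

Let a > 0 and 0 ≤ p < κ. Polar coordinates give

$$\int_{a\Gamma>1}(a\Gamma)^p=C_p\,a^\kappa .\tag{2.1}$$

For fixed r > 0 and a ↓ 0, the integral ∫_{B_r}(aΓ)² 1_{aΓ<1} is comparable to a² if d = 3, to a² log(1/a) if d = 4, and to a^κ if d ≥ 5. Hence (C) implies

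$$A:=\int_{|z|\le1}\int_{B_R}(z\Gamma)^2\wedge|z\Gamma|\;dy\,\nu(dz)<\infty,\qquad \sum_i|z_i|^\kappa<\infty\ \text{ a.s.}\tag{2.2}$$

If (C) fails, then for all r, η > 0,

$$\sigma^2\int_{B_r}\Gamma^2+\int_{|z|\le\eta}\int_{B_r}(z\Gamma)^21_{|z|\Gamma<1}\,dy\,\nu(dz)=\infty .\tag{2.3}$$

Suppose A_f := ∫ f² ∧ |f| dπ < ∞. Splitting f at |f| = 1 shows that Ñ(f) is defined and that

$$E|\tilde N(f)|\le A_f^{1/2}+2A_f.\tag{2.4}$$

The next lemma says that the heavy tail of Ñ(f) comes from its largest term. The proof uses the truncation method of Fuk and Nagaev [9].

**Lemma 4.** *If A_f ≤ A and M ≥ sup_i |f(y_i,z_i)|, then E(|Ñ(f)| − 10M)_+⁴ ≤ C_A.*

*Proof.* For t ≥ 1 let f_t = f 1_{|f|≤t}. Then ∫f_t² dπ ≤ At and ∫|f − f_t| dπ ≤ A. With θ = (log t)/t,

$$\log Ee^{\pm\theta\tilde N(f_t)}=\int(e^{\pm\theta f_t}-1\mp\theta f_t)\,d\pi\le \frac{e^{\theta t}}{t^2}\int f_t^2\,d\pi\le A .$$

Put T = |Ñ(f)| − A. On {M ≤ t} we have T ≤ |Ñ(f_t)|. Hence

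$$P(T>5t,\ M\le t)\le2e^At^{-5}.$$

Suppose T − 10M > 5·2^k for an integer k ≥ 0. Choose j ≥ k with 5·2^j < T ≤ 10·2^j. Then M ≤ 2^j. Summing over j gives P(T − 10M > 5·2^k) ≤ 4e^A 2^{−5k}, which proves the lemma. ∎

Suppose next that ν has bounded support, and define the finite measure

$$\mu(dy,dz)=dy\,\big(\sigma^2\delta_0(dz)+z^2\nu(dz)\big)\quad\text{on }D\times\mathbb R .$$

Let e be a bounded measurable map from D to a separable Hilbert space, and put X = ∫e(y) ξ(dy). Let F = Ψ(X), where Ψ is real, Lipschitz and C¹. Set

$$\nabla_{y,z}F=\frac{\Psi(X+ze(y))-\Psi(X)}z\quad(z\ne0),\qquad\nabla_{y,0}F=\Psi'(X)e(y).$$

**Lemma 5.** *For every deterministic a ∈ L²(μ),*

$$\operatorname{Var}F\le E\int|\nabla F|^2d\mu,\qquad \Big|E\int a\,\nabla F\,d\mu\Big|\le\|F\|_{L^2(P)}\|a\|_{L^2(\mu)}.\tag{2.5}$$

*Proof.* By independence, Var F ≤ E Var(F|N) + E Var(F|W). The Gaussian Poincaré inequality [17] bounds the first term by the part of the integral with z = 0. The Poisson Poincaré inequality [15] bounds the second by the part with z ≠ 0.

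Gaussian integration by parts [17] and the Mecke formula [15] give

$$E\int a\nabla F\,d\mu=E\big[F\cdot\big(\sigma W(a(\cdot,0))+\tilde N(za)\big)\big].$$

The factor multiplying F has second moment ‖a‖²_{L²(μ)}. Apply Cauchy–Schwarz. ∎

Summing over an orthonormal basis extends the first inequality to ℋ-valued F.

For ℓ > 0, we write χ_ℓ for a smooth, bounded, Lipschitz, nondecreasing function with χ_ℓ(t) = t on [−ℓ−1, ℓ+1].

## 3. Proof of Theorem 1

**Part (a).** By (2.2), formula (1.1) makes sense for f = G(x,·). Note that σ ≠ 0 is possible only if d = 3, and then Γ ∈ L²(B_R).

Put G_ε(x,y) = (Gρ_ε^y)(x). By superharmonicity and the mean value property,

$$0\le G_\varepsilon(x,y)\le\Gamma(x-y),\qquad G_\varepsilon(x,y)=G(x,y)\ \text{ if }\varepsilon<|x-y|\wedge\operatorname{dist}(y,\partial D).\tag{3.1}$$

Let U_ε = Gξ_ε, so that U_ε(x) = ξ(G_ε(x,·)). By (3.1), G_ε(·,y) → G(·,y) in L^q, boundedly in y. Thus U_ε → U in ℋ in probability. By (2.4) and dominated convergence, U_ε also converges in L¹(D), in probability, to a measurable version of x ↦ ξ(G(x,·)). This field therefore represents U.

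For 0 < η ≤ 1 write U = X^η + Y^η + Z^η, where

$$X^\eta(x)=\tilde N\big(zG(x,y)1_{|z|\le\eta}\big),\qquad Y^\eta(x)=\sum_{|z_i|>\eta}z_iG(x,y_i).$$

The remainder Z^η is a bounded function plus a Gaussian field of bounded variance. So Z^η ∈ L⁴(D) almost surely.

Let M^η(x) = sup_{|z_i|≤η} |z_i|Γ(x−y_i), with sup ∅ = 0. Apply Lemma 4 for each x and integrate over D. This gives

$$|U-Y^\eta|\le10M^\eta+J^\eta,\qquad J^\eta\in L^4(D)\ \text{ a.s.}$$

A union bound gives, for all t > 0,

$$|\{M^\eta>t\}|\le c_dt^{-\kappa}\sum_{|z_i|\le\eta}|z_i|^\kappa .$$

Since κ < 4, it follows that U − Y^η ∈ L^{κ,∞}(D) and

$$\limsup_{t\to\infty}t^\kappa|\{|U-Y^\eta|>t\}|\le 20^\kappa c_d\sum_{|z_i|\le\eta}|z_i|^\kappa.\tag{3.2}$$

The sum Y^η is finite. Almost surely its poles are distinct and avoid ∂O. It equals z_iΓ(·−y_i) + O(1) near y_i and is bounded away from the poles. So Y^η ∈ L^{κ,∞}(D), and Y^η satisfies (1.2) with the sum restricted to |z_i| > η.

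Fix θ ∈ (0,1). Outside {|U − Y^η| > θt}, the set {±U > t} lies between {±Y^η > (1+θ)t} and {±Y^η > (1−θ)t}. Let t → ∞, then η = 1/n → 0 using (3.2) and (2.2), and finally θ → 0. This proves (1.2).

**Part (b).** The variable U(x) is infinitely divisible, and its Lévy measure is the image of π under (y,z) ↦ zG(x,y). By [21, Theorem 25.3], its p-th moment is finite exactly when

$$\iint|zG(x,y)|^p1_{|zG(x,y)|>1}\,dy\,\nu(dz)<\infty .$$

Near x we have G(x,y) ≥ Γ(x−y)/2. So for p ≥ κ the y-integral diverges for every z ≠ 0. For p < κ, the region |z| ≤ 1 contributes a finite amount, by (2.1) and (C). For |z| > 1 the y-integral is comparable to |z|^p.

**Part (c).** First suppose that ν is supported in [−1,1]. Let f be bounded and t ∈ ℝ. Take

$$F=\chi_\ell(\xi(f)-t),\qquad a(y,z)=f(y)1_{|zf(y)|\le1}.$$

Then a∇F ≥ 0 always, and a∇F = a² on the event {|ξ(f) − t| ≤ ℓ}. So (2.5) gives

$$P(|\xi(f)-t|\le\ell)\le\|\chi_\ell\|_\infty/\|a\|_{L^2(\mu)} .$$

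For f = f_n, the denominator tends to infinity. This follows from Fatou's lemma and (2.3), because Γ/2 ≤ G ≤ Γ near x. The bound is uniform in t, so conditioning on the jumps with |z| > 1 gives the result for general ν.

Now take f_n = Gρ_{1/n}^x. For each x ∈ D we get limsup_n |U(ρ_{1/n}^x)| = ∞ almost surely. By Fubini's theorem, almost surely this holds for a.e. x. But the mollifications of a Radon measure stay bounded at a.e. point, by Lebesgue's differentiation theorem. So U is not a Radon measure on any ball. ∎

**Question Q1 of [16].** In the setting of that paper, with ν ≠ 0, put X_n = ξ(G(x,·)1_{G(x,·)≤n}). The kernels converge in L¹ and the Hermite functions are uniformly bounded. Hence X_n converges in the Hida space to the solution constructed in [16].

Under (C), (X_n) is a martingale closed by our U(x). So for p ≥ 1, Theorem 1 shows that X_n converges in L^p(P) **if and only if (C) holds and p < d/(d−2)**. If (C) fails, then |X_n| → ∞ in probability.

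## 4. Proof of Theorem 2

We subtract the linear solution, as in [5, 6], and use an equi-integrability argument in the style of Gallouët and Morel [10]. The next two lemmas are of classical type. We prove them because ∂D is arbitrary.

**Lemma 6.** *Let f ∈ L¹(D) and w = Gf. Then ∫_{w>k} f ≥ 0 for all k ≥ 0. If f ≤ 0 a.e. on {w > 0}, then w ≤ 0.*

*Proof.* Let θ(t) = min((t−k)_+, h) with h > 0. For bounded f we have w ∈ H₀¹(D), and

$$c\int\theta(w)^2\le\int|\nabla\theta(w)|^2=\int f\,\theta(w),$$

where c > 0 depends only on D. Since G is bounded on L¹, the inequality between the outer terms extends to all f ∈ L¹. Dividing by h and letting h ↓ 0 gives the first claim. Taking k = 0 gives the second. ∎

**Lemma 7.** *Suppose Φ and g(2Φ) belong to L¹(D). Then there is a unique u with u, g(u) ∈ L¹(D) and u + Gg(u) = Φ. If Φ_n → Φ in L¹ and (g(2Φ_n)) is uniformly integrable, then the corresponding solutions satisfy u_n → u and g(u_n) → g(u) in L¹.*

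*Proof.* Uniqueness follows by applying Lemma 6 to the difference of two solutions.

*A priori bound.* Let u be a solution and put v = u − Φ = −Gg(u). Lemma 6 gives ∫_{|v|>k} g(u) sgn v ≤ 0. Where g(u) sgn v < 0, the functions u and v have opposite signs, so |u| ≤ |Φ|. Hence

$$\int_{|v|>k}|g(u)|\le2\int_{|v|>k}|g(\Phi)| .$$

Taking k = 0 gives ‖g(u)‖₁ ≤ 2‖g(Φ)‖₁. Therefore |{|v| > k}| ≤ C‖g(Φ)‖₁/k for k > 0. For measurable E ⊂ D we also get

$$\int_E|g(u)|\le2\int_{|v|>k}|g(\Phi)|+\int_E|g(2\Phi)|+g(2k)|E|.\tag{4.1}$$

*Stability.* By (4.1), (g(u_n)) is uniformly integrable, hence relatively weakly compact in L¹.

The operator G maps weakly convergent sequences in L¹ to norm convergent ones. Indeed, the bounded kernel G ∧ j does so by dominated convergence, and ‖G − G∧j‖_{L¹→L¹} ≤ ∫(Γ−j)_+ → 0.

So every subsequence of (u_n) has a further subsequence converging in L¹ and a.e. Along it, g(u_n) converges in L¹ by Vitali's theorem. The limit of u_n is then the unique solution.

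*Existence.* Let g_n be g truncated at ±n. Schauder's theorem, applied in L² to v ↦ −Gg_n(Φ+v), gives a solution u_n for g_n. Since |g_n| ≤ |g|, (4.1) shows that (g_n(u_n)) is uniformly integrable. Pass to the limit as above. ∎

If Φ = Gf with f bounded, Lemma 6 applied to ±u − G|f| gives |u| ≤ G|f|. In that case u ∈ C_b(D) ∩ H₀¹(D).

We need two more facts. First, Fubini's theorem gives

$$\int_O|g(f)|=\int_0^\infty|\{x\in O:|f|>t\}|\,dg(t),\qquad \text{(B)}\iff\int_1^\infty t^{-\kappa}dg(t)<\infty.\tag{4.2}$$

So (B) implies g(f) ∈ L¹ for every f ∈ L^{κ,∞} on a bounded set. By monotonicity, (B) also implies |g(t)| ≤ C(1+|t|^κ) ≤ C′(1+|t|³).

Second, for f ∈ L¹(D),

$$\Gamma*|f|\in L^{\kappa,\infty},\qquad t^\kappa|\{\Gamma*|f|>t\}|\to0\quad(t\to\infty).\tag{4.3}$$

The first assertion is the weak Young inequality. The second follows from it by splitting f into a bounded part and a part with small L¹ norm.

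**Part (a).** By Theorem 1(a) and (4.2), g(2U) ∈ L¹ almost surely. Lemma 7 gives the unique solution u. By (4.3), u = U − Gg(u) lies in L^{κ,∞} and satisfies (1.2).

For the convergence, decompose U_ε = X_ε + Y_ε + Z_ε as in Section 3, with η = 1 and kernel G_ε. We have |G_ε − G| ≤ Γ. The three parts behave as follows.

- The function (|X_ε − X¹| − 10M¹)_+ is bounded in L⁴(Ω×D) by Lemma 4, and tends to 0 in L¹(Ω×D) by (2.4). So it tends to 0 in L³(Ω×D).
- We have |Y_ε − Y¹| ≤ Σ_{|z_i|>1}|z_i|Γ(·−y_i).
- We have Z_ε → Z¹ in L⁴(Ω×D).

Hence |U_ε| ≤ Q + J_ε, where Q ∈ L^{κ,∞}(D) does not depend on ε, and ‖J_ε‖₃ → 0 in probability.

Every sequence ε → 0 thus has a subsequence along which, almost surely, U_ε → U in L¹ and J_ε → 0 in L³. Along it,

$$|g(2U_\varepsilon)|\le g(4Q)+C(1+J_\varepsilon^3)$$

is uniformly integrable. Lemma 7 gives u_ε → u and g(u_ε) → g(u) in L¹. Convergence in ℋ follows, because G: L¹ → ℋ is bounded and U_ε → U in ℋ.

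**Part (b).** Let u be a local solution on O, and let B ⋐ O be a ball. By Weyl's lemma, U − u − Γ∗(g(u)1_B) is a harmonic function in B. So U ∈ L¹_loc(B). If (C) fails, this contradicts Theorem 1(c).

Suppose that (C) holds, (B) fails and y_i ∈ O. Almost surely, (1.2) holds for all rational balls in D. Choose rational balls with y_i ∈ B′ ⋐ B ⋐ O. By (1.2) and (4.3),

$$\liminf_{t\to\infty}t^\kappa|\{x\in B':|u|>t\}|>0 .$$

Then (4.2) gives ∫_{B′}|g(u)| = ∞, a contradiction. ∎

## 5. Proof of Theorem 3

We show that the response of u_ε to a change of the noise at one point tends to zero. The Poincaré inequality then finishes the proof. The main point is Step 4: if the response at x is not small, then |u_ε(x)| is large with high probability, and large values of g′(u_ε) suppress the response.

### Two analytic tools

For 0 ≤ V ∈ L^∞(D), let G_V be the inverse of −Δ + V with Dirichlet conditions. It is symmetric. For bounded f ≥ 0, the function k = G_V f = G(f − Vk) lies in C_b(D), decreases as V increases, and satisfies

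$$0\le k\le Gf,\qquad\int Vk\le\int f,\qquad-\Delta k\le f\ \text{ in }\mathcal D'(\mathbb R^d).\tag{5.1}$$

The first bound is the maximum principle, and the second follows from Lemma 6. For the third, test the equation with φ·min(k/t,1), where 0 ≤ φ ∈ C_c^∞(ℝ^d), drop the nonnegative terms, and let t ↓ 0.

**Lemma 8.** *For every δ > 0 there are r_δ, γ_δ > 0, depending only on δ, d and R, with the following property. Let v be bounded, with 0 ≤ v ≤ Γ(·−x) and v = 0 outside B_R(x). Suppose that Δv ≥ 0 in distributions on {|y−x| > ε}, and that ∫v ≥ δ. Then the mean v̄(r) of v over ∂B_r(x) satisfies*

$$\bar v(r)\ge\gamma_\delta\,\Gamma(r)\quad\text{for a.e. }r\in(\varepsilon,r_\delta).$$

*Proof.* For r > ε, the radial subharmonic function v̄ agrees a.e. with a convex function of Γ(r). This convex function vanishes near 0. So v̄(r)/Γ(r) is nonincreasing in r.

Choose r_δ with ∫_{B_{r_δ}}Γ = δ/2. For a.e. r ∈ (ε,r_δ),

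$$\delta\le\int v\le\frac\delta2+\frac{\bar v(r)}{\Gamma(r)}\int_{B_R}\Gamma .$$

Take γ_δ = δ/(2∫_{B_R}Γ). ∎

### Step 1. Reduction to bounded jumps

It suffices to prove, for ν of bounded support, that

$$E\|u_\varepsilon-Eu_\varepsilon\|^2_{\mathcal H}\to0.\tag{5.2}$$

To see this, let L ≥ 1 and let u_ε^L be the solution with the jumps |z_i| > L removed. The hypotheses of the theorem are unaffected, so (5.2) applies to u_ε^L.

With positive probability there is no jump with |z_i| > 1, and on that event u_ε^L = u_ε^1 for all ε. Hence Eu_ε^L − Eu_ε^1 → 0 in ℋ. Also u_ε = u_ε^L for all ε on an event whose probability tends to 1 as L → ∞. So m_ε = Eu_ε^1 works. In the symmetric case m_ε = 0, because the solution is an odd function of the right side.

From now on ν has bounded support. We write u = u_ε and ρ^y = ρ_ε^y.

### Step 2. The response

The map u ↦ u + Gg(u) is C¹ on C_b(D). Its derivative k ↦ k + G(g′(u)k) has the bounded inverse r ↦ r − G_{g′(u)}(g′(u)r). Hence the map from the right side f ∈ L^∞(D) to the solution u ∈ C_b(D) is C¹, with derivative G_{g′(u)}. By (5.1) it is also Lipschitz. So Lemma 5 applies, with e(y) = ρ^y ∈ H^d(ℝ^d).

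Put k_{y,z} = ∇_{y,z}u. For z ≠ 0 subtract the two equations, and for z = 0 differentiate. In both cases

$$k_{y,z}=G_{V_{y,z}}\rho^y,\qquad V_{y,z}=\int_0^1g'(u+\tau zk_{y,z})\,d\tau,\qquad0\le k_{y,z}\le\Gamma(\cdot-y).\tag{5.3}$$

The functions k_{y,z} are uniformly bounded in L^{q₁}(D) for any fixed q₁ ∈ (q,κ). By interpolation, ‖k_{y,z}‖_ℋ ≤ C‖k_{y,z}‖₁^θ for some θ > 0. Since μ is finite, (2.5) reduces (5.2) to

$$E\int\|k_{y,z}\|_1\,d\mu\to0.\tag{5.4}$$

### Step 3. The case where σ = 0 and (B) fails

This step rests on the disappearance of mollified Dirac masses under supercritical absorption, observed by Brezis [4].

Since g′ is even and nondecreasing on [0,∞), we have |g(t+h) − g(t)| ≥ 2g(|h|/2) for all real t and h. Fix z ≠ 0 and write k = k_{y,z}. By (5.1) and (5.3),

$$2\int g(|z|k/2)\le|z|\int V_{y,z}k\le|z| .$$

Suppose ‖k‖₁ ≥ δ. Lemma 8 applies to k, with centre y. Jensen's inequality on spheres then gives

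$$\frac{|z|}2\ge\int_{\varepsilon<|x|<r_\delta}g\big(|z|\gamma_\delta\Gamma(x)/2\big)\,dx .$$

By (4.2), the right side tends to infinity as ε → 0. So ‖k_{y,z}‖₁ < δ for small ε, uniformly in y and in the sample point. Dominated convergence gives (5.4).

In the remaining cases, **(C) fails, and either σ > 0 or (B) holds**. We assume this from now on.

### Step 4. Anti-concentration

Put

$$V=Kg'(u),\qquad w=G_V1,\qquad P_z=K\big(g'(z\Gamma)-g'(0)\big).$$

We first check that

$$\frac V{3K^2}\le V_{y,z}\le V+P_z(\cdot-y).\tag{5.5}$$

For real t and h, the set {τ ∈ [0,1] : |t+τh| < |t|/2} is empty or has the form (τ₀,3τ₀) ∩ [0,1]. Its length is therefore at most 2/3. So V_{y,z} ≥ g′(u/2)/3, which gives the lower bound. The upper bound follows from (5.3) and g′(|t|+|h|) ≤ K max(g′(t), g′(h)).

**Claim.** *For all x ∈ D and δ, ℓ > 0, the event 𝓔_x = {w(x) ≥ δ, |u(x)| ≤ ℓ} satisfies P(𝓔_x) → 0 as ε → 0.*

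*Proof.* For y ∈ ℝ^d let ψ(y) = (G_Vρ^y)(x), with ρ^y restricted to D.

*(i) Spherical means of ψ.* The function ψ is bounded, vanishes outside B_R(x), and satisfies 0 ≤ ψ ≤ Γ(·−x) and ∫ψ = w(x).

By the symmetry of G_V, ψ is the bounded pointwise limit of ρ_ε^0 ∗ G_Vρ_t^x as t ↓ 0. By (5.1), these functions are subharmonic on {|y−x| > ε+t}. So ψ is subharmonic on {|y−x| > ε}. On 𝓔_x, Lemma 8 gives

$$\bar\psi(r)\ge\gamma_\delta\Gamma(r)\quad\text{for a.e. }r\in(\varepsilon,r_\delta).\tag{5.6}$$

*(ii) Comparison of the response with ψ.* We have k_{y,z} = G_Vρ^y − G_V((V_{y,z} − V)k_{y,z}). With (5.1), (5.3) and (5.5), this gives

$$k_{y,z}(x)\ge\psi(y)-\int_D\Gamma(x-x')P_z(x'-y)\Gamma(x'-y)\,dx' .$$

One of |x−x′| and |x′−y| is at least |x−y|/2. Therefore

$$\Gamma(x-x')\Gamma(x'-y)\le2^{d-2}\Gamma(x-y)\big(\Gamma(x-x')+\Gamma(x'-y)\big).$$

Since Γ and P_z are radially nonincreasing, we also have

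$$\Gamma(x-x')P_z(x'-y)\le(\Gamma P_z)(x-x')+(\Gamma P_z)(x'-y).$$

Combining these bounds,

$$k_{y,z}(x)\ge\psi(y)-\beta(z)\Gamma(x-y),\qquad\beta(z)=3\cdot2^{d-2}\int_{B_R}\Gamma P_z.\tag{5.7}$$

Clearly β(0) = 0. If (B) holds and |z| ≤ 1, then ΓP_z ≤ KΓg′(Γ) ≤ Kg(2Γ) ∈ L¹(B_R). In that case β(z) → 0 as z → 0, by dominated convergence.

If σ > 0, set η = 0. Otherwise (B) holds, and we take η > 0 small. In both cases β(z) ≤ γ_δ/2 for |z| ≤ η.

*(iii) Duality.* Let r = min(r_δ, dist(x,∂D)), and define the deterministic function

$$a(y,z)=\Gamma(x-y)\,1\{\varepsilon<|y-x|<r,\ |z|\le\eta,\ |z|\Gamma(x-y)<1\}.$$

Then ‖a‖_{L²(μ)} → ∞ as ε → 0. If σ = 0, this is (2.3). If σ > 0, it holds because d ≥ 4 and so Γ ∉ L²(B_r).

Let F = χ_ℓ(u(x)). Then ∇F ≥ 0 everywhere. Where a ≠ 0 we have |z|k_{y,z}(x) < 1, so on 𝓔_x we have ∇_{y,z}F = k_{y,z}(x) at those points. For each z, the function a(·,z) is radial about x. So (5.6) and (5.7) give

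$$\int a\,\nabla F\,d\mu\ge\frac{\gamma_\delta}2\,\|a\|_{L^2(\mu)}^2\,1_{\mathcal E_x}.$$

Take expectations and use (2.5):

$$P(\mathcal E_x)\le\frac{2\|\chi_\ell\|_\infty}{\gamma_\delta\|a\|_{L^2(\mu)}}\to0 .$$

This proves the claim. ∎

### Step 5. Conclusion

By (5.1), w ≤ G1 ≤ C and ∫Vw ≤ |D|. Split D into the sets {w < δ}, {|u| > ℓ} and the remainder. This gives

$$E\int_Dw\le\delta|D|+\frac{|D|}{g'(\ell)}+C\int_DP(\mathcal E_x)\,dx .$$

Let ε → 0, then ℓ → ∞ and δ → 0. We obtain E∫w → 0.

Put c = 1/(3K²). As quadratic forms, −Δ + cV ≥ c(−Δ + V). Together with (5.5), this gives, for every z,

$$\int_D\|k_{y,z}\|_1\,dy\le\int_D\langle G_{cV}1,\rho^y\rangle\,dy\le\langle G_{cV}1,1\rangle\le c^{-1}\langle G_V1,1\rangle=c^{-1}\int_Dw .$$

Integrating in z and taking expectations proves (5.4), and with it Theorem 3. ∎

## References

[1] Ph. Bénilan, H. Brezis, Nonlinear problems related to the Thomas–Fermi equation, *J. Evol. Equ.* 3 (2003).

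[2] D. Berger, Lévy driven linear and semilinear stochastic partial differential equations, arXiv:1907.01926.

[3] D. Berger, F. Mohamed, Second order elliptic partial differential equations driven by Lévy white noise, arXiv:2102.06110.

[4] H. Brezis, Nonlinear elliptic equations involving measures, in *Contributions to Nonlinear Partial Differential Equations*, Pitman, 1983.

[5] R. Buckdahn, É. Pardoux, Monotonicity methods for white noise driven quasi-linear SPDEs, in *Diffusion Processes and Related Problems in Analysis I*, Birkhäuser, 1990.

[6] G. Da Prato, A. Debussche, Strong solutions to the stochastic quantization equations, *Ann. Probab.* 31 (2003).

[7] R. C. Dalang, T. Humeau, Random field solutions to linear SPDEs driven by symmetric pure jump Lévy space-time white noises, arXiv:1809.09999.

[9] D. Kh. Fuk, S. V. Nagaev, Probability inequalities for sums of independent random variables, *Theory Probab. Appl.* 16 (1971).

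[10] T. Gallouët, J.-M. Morel, Resolution of a semilinear equation in L¹, *Proc. Roy. Soc. Edinburgh A* 96 (1984).

[11] M. Gubinelli, M. Hofmanová, Global solutions to elliptic and parabolic Φ⁴ models in Euclidean space, arXiv:1804.11253.

[12] M. Hairer, M. D. Ryser, H. Weber, Triviality of the 2D stochastic Allen–Cahn equation, *Electron. J. Probab.* 17 (2012), no. 39.

[14] J. J. Jiménez, Pathwise regularity of solutions for a class of elliptic SPDEs with symmetric Lévy noise, arXiv:2507.12656.

[15] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017, Chapters 4 and 18.

[16] A. Løkka, B. Øksendal, F. Proske, Stochastic partial differential equations driven by Lévy space-time white noise, *Ann. Appl. Probab.* 14 (2004), 1506–1528.

[17] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012, Chapter 2.

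[18] T. Oh, M. Okamoto, T. Robert, A remark on triviality for the two-dimensional stochastic nonlinear wave equation, arXiv:1905.06278.

[20] B. S. Rajput, J. Rosiński, Spectral representations of infinitely divisible processes, *Probab. Theory Related Fields* 82 (1989).

[21] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
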